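# Ekpyrotic Cosmology with a Born-Infeld S-Brane

Claude

*Autonomous unpublished manuscript*

## Abstract

Brandenberger and Wang obtained a nearly scale-invariant spectrum of cosmological perturbations from an S-brane bounce by assuming that the brane has zero shear. We derive a spectrum with the same tilt from the field equations, with no assumption about where the brane lies. The brane is given its Born-Infeld action, which couples it to the Kalb-Ramond two-form. The dual axion then jumps across the brane by the Coulomb potential of its conserved charge. This converts the vacuum fluctuations of a massless, minimally coupled field into a slightly red spectrum. If the tension depends on the outgoing axion, curvature fluctuations are generated at the bounce, and on large scales we find them to all orders in their amplitude. For an exponential dependence, the local non-Gaussianity is fixed by the tilt: $f_{NL}=\frac{10}{3}(2-n_s)/(1+n_s)\simeq1.76$. We also show that the zero-shear surface does not solve the equations of the original brane, and that gravitational waves are not amplified.

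## I. Introduction

Any alternative to inflation has to explain why the primordial spectrum is almost scale-invariant and slightly red. In the Ekpyrotic scenario [1], the universe is smoothed [2] during a period of slow contraction,

$$
a\propto(-t)^p\propto(-\tau)^q,\qquad q=\frac{p}{1-p},\qquad p\ll1 . \tag{1}
$$

The Bardeen potential $\Phi$ develops a spectrum of the desired form in this period [3], but the curvature perturbation stays blue [4]. The prediction therefore depends on the bounce [5].

Brandenberger and Wang proposed that the bounce is caused by an S-brane, a spacelike surface with a tension [6] (see [7] for earlier S-brane bounces). In [8] they placed this brane on a surface of zero shear and used the matching conditions of [5] to obtain $n_s=1-2q$. Together with the tensor spectrum of [6], this gave $n_t=1-n_s$ and $r\sim(1-n_s)^2$.

The location of a brane cannot be chosen freely, however, since it obeys an equation of motion. We show in the Appendix that the action of [6, 8] puts the brane on a surface of constant mean curvature, and that the spectra then remain blue. This agrees with the general result that a bounce acting locally on the single-field attractor cannot produce scale invariance [9, 10]. Chu, Furuta and Lin [10] escaped that result by postulating a term with an inverse power of $k$ in the mode equation.

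The established remedies use a second field. Its fluctuations are amplified either by a tachyonic mass, which makes the background unstable [11], or by a kinetic coupling to the Ekpyrotic field [12]. In the second case the exponent of the coupling must nearly match that of the potential, and the mismatch sets the tilt. Similarly, the Pre-Big-Bang axion is scale-invariant only for a particular evolution of the internal dimensions [13].

In this paper we show that the S-brane can do the work itself. S-branes that arise from tachyon condensation [14] carry a gauge field with a Born-Infeld action [15]. This field enters together with the Kalb-Ramond two-form [16], and it was left out in [6, 8]. Keeping it, we find that the dual axion leaves the brane with spectral index

$$
n_s=1-2q . \tag{2}
$$

The axion needs no mass and no coupling to the Ekpyrotic field. Scale invariance follows from Gauss's law on the brane, and the tilt is necessarily red.

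If the tension depends on the outgoing axion, the brane also converts these fluctuations into curvature fluctuations with index (2). This step adapts the idea of modulated reheating [17]. For an exponential dependence we obtain the consistency relations

$$
f_{NL}=\frac{10}{3}\,\frac{2-n_s}{1+n_s},\qquad g_{NL}=\frac43f_{NL}^2 , \tag{3}
$$

which contain no free parameter. The non-Gaussianity of the S-brane scenario was left open in [8]. The tensor relations of [8] are replaced by

$$
n_t=3-n_s , \tag{4}
$$

with a negligible amplitude on cosmological scales.

Section II collects the mode functions of the contracting phase. Section III derives the junction conditions, Section IV solves them, and Section V discusses the results and their assumptions. The signature is $(-+++)$ and $M$ is the reduced Planck mass. Dots and primes denote derivatives with respect to $t$ and $\tau$, and $\mathcal P_f=k^3|f_k|^2/2\pi^2$. Space is a torus much larger than all scales of interest, with no net three-form flux and no axion winding.

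## II. Vacuum Fluctuations in the Ekpyrotic Phase

Away from the brane, the action is

$$
S=\int d^4x\sqrt{-g}\left[\frac{M^2}{2}R-\frac12(\partial\varphi)^2-V(\varphi)-\frac12(\partial\theta)^2\right], \tag{5}
$$

with $V=-V_0e^{-\sqrt{2/p}\,\varphi/M}$ and with $\theta$ the axion. For $p<1/3$ the solution (1), with $H=p/t$ and constant $\theta$, is an attractor. Indeed $\dot\theta^2\propto a^{-6}$ grows more slowly than $H^2\propto a^{-2/p}$.

The axion modes obey $u_k''+2(q/\tau)u_k'+k^2u_k=0$. Define

$$
x=-k\tau,\qquad \nu=\tfrac12-q,\qquad \mu=\tfrac12+q .
$$

The vacuum solution and its conjugate momentum are

$$
u_k=\frac{\sqrt{-\pi\tau}}{2a}H^{(1)}_\nu(x),\qquad 
\Pi_k\equiv a^2u_k'=-\frac{ka\sqrt{-\pi\tau}}{2}H^{(1)}_{-\mu}(x). \tag{6}
$$

The second expression follows from $u_k\propto x^\nu H^{(1)}_\nu$ and $\frac{d}{dx}(x^\nu H^{(1)}_\nu)=x^\nu H^{(1)}_{\nu-1}$. For $x\ll1$ both quantities become independent of time:

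$$
|u_k|^2\simeq\frac{\Gamma(\nu)^2}{2\pi ka^2}\Big(\frac x2\Big)^{2q},\qquad
|\Pi_k|^2\simeq\frac{\Gamma(\mu)^2}{2\pi}\,ka^2\Big(\frac x2\Big)^{-2q}. \tag{7}
$$

The momentum $\Pi=a^3\dot\theta$ is the density of the charge associated with shifts of $\theta$.

For the metric we use longitudinal gauge, $ds^2=-(1+2\Phi)dt^2+a^2(1-2\Phi)d\mathbf x^2$. The standard relations for the comoving curvature perturbation $\mathcal R$ are [18]

$$
\mathcal R=\Phi+H\frac{\delta\varphi}{\dot\varphi},\qquad
\dot\Phi+H\Phi=-\dot H\frac{\delta\varphi}{\dot\varphi},\qquad
\dot{\mathcal R}=\frac{H}{\dot H}\frac{k^2}{a^2}\Phi . \tag{8}
$$

On the background (1), $\mathcal R$ and the tensor modes have the same mode function as the axion. Specifically, $\mathcal R_k=\sqrt{p/2}\,u_k/M$, and summing over polarizations gives

$$
\mathcal P_h=\frac{8}{M^2}\mathcal P_u\simeq\frac{2\Gamma(\nu)^2}{\pi^3}\frac{k^2}{a^2M^2}\Big(\frac x2\Big)^{2q}. \tag{9}
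$$

Both spectra scale as $k^{2+2q}$.

By the last relation in (8), the mode function of $\Phi$ is proportional to $\Pi_k/k^2$. This is why $\mathcal P_\Phi\propto k^{-2q}$. The same spectrum is therefore available to any massless field, provided that something applies an inverse Laplacian to its momentum. For the axion, the gauge field on the brane does this.

## III. Born-Infeld S-Brane and Nonsingular Bounce

Let $\Sigma$ be the brane, with induced metric $\gamma_{ij}$, covariant derivative $D_i$ and future unit normal $n$. The extrinsic curvature is $K_{ij}=\frac12\mathcal L_n\gamma_{ij}$. The labels $-$ and $+$ refer to the past and future sides, and we write $[f]=f_+-f_-$ and $\{f\}=\frac12(f_++f_-)$.

We begin with the axion in its two-form description, with Lagrangian $-\frac1{12}G_{\mu\nu\rho}G^{\mu\nu\rho}$ and $G=dB$. The brane action is

$$
S_B=-\kappa\int_\Sigma d^3y\sqrt{\det\left(\gamma_{ij}+\mathcal F_{ij}/\Lambda\right)},\qquad \mathcal F=B+dA , \tag{10}
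$$

where $A$ is the worldvolume gauge field. For $\mathcal F=0$ this is the action of [6, 8].

In string theory with a fixed dilaton, the two-form that appears next to $\gamma_{ij}$ has the bulk Lagrangian $-\frac{M^2}{24}(dB)^2$. Rescaling it to canonical form gives

$$
\Lambda=M/\sqrt2 .
$$

We use this value, so that (10) has no new parameter. Any other value would give the same tilt.

To dualize, introduce $J^\mu=\frac16\epsilon^{\mu\nu\rho\sigma}G_{\nu\rho\sigma}$ and $b^i=\frac12\epsilon^{ijk}\mathcal F_{jk}$. In three dimensions $\det(\gamma+\mathcal F/\Lambda)=\gamma\,(1+b^2/\Lambda^2)$. With a suitable orientation, the identities $dG=0$ and $d\mathcal F=G|_\Sigma$ read $\nabla_\mu J^\mu=0$ and $D_ib^i=-n\cdot J_\pm$. They follow by varying $\theta$ on each side in the first-order action

$$
\int\!\sqrt{-g}\left(\tfrac12J^2-J^\mu\partial_\mu\theta\right)
+\int_\Sigma\!\sqrt\gamma\left(b^iD_i\chi-\kappa\sqrt{1+b^2/\Lambda^2}\right),\qquad \chi\equiv[\theta]. \tag{11}
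$$

If we instead eliminate $J$ and $b$, we find $J_\mu=\partial_\mu\theta$ and $b_i=\Lambda^2D_i\chi/\mathcal T$. The result is the bulk action (5) together with

$$
S_B=-\int_\Sigma d^3y\sqrt\gamma\;\mathcal T,\qquad \mathcal T=\sqrt{\kappa^2-\Lambda^2(D\chi)^2}. \tag{12}
$$

The axion is thus discontinuous, and its jump $\chi$ is a massless field on the brane.

From now on we allow the tension to depend on the outgoing axion, $\kappa=\kappa(\theta_+)$. This is an additional ingredient, needed only for the conversion into curvature fluctuations. It leaves the symmetry $\theta_-\to\theta_-+\text{const}$ exact. Our main example is

$$
\kappa\propto e^{\lambda\theta_+/M},\qquad 0<\lambda^2<3/2 . \tag{13}
$$

A subscript $\theta$ will denote a derivative with respect to $\theta_+$.

The metric $\gamma_{ij}$ is continuous, and so are $\varphi$ and $\partial_n\varphi$, since $\varphi$ does not appear in (12). Varying $\theta_-$ and $\theta_+$ gives

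$$
\partial_n\theta_-=-D_i\Big(\frac{\Lambda^2}{\mathcal T}D^i\chi\Big),\qquad
[\partial_n\theta]=-\frac{\kappa\kappa_\theta}{\mathcal T}. \tag{14}
$$

Varying $\gamma_{ij}$, with the usual boundary terms on both sides, gives the Israel condition [19]

$$
M^2\left[K^{ij}-K\gamma^{ij}\right]=S^{ij}\equiv-\mathcal T\gamma^{ij}-\frac{\Lambda^2}{\mathcal T}D^i\chi D^j\chi . \tag{15}
$$

The outgoing data must also satisfy the Einstein constraints. The momentum constraint is

$$
M^2D_j(K^j_i-K\delta^j_i)=\partial_n\varphi\,D_i\varphi+\partial_n\theta\,D_i\theta .
$$

Using $\mathcal TD_i\mathcal T=\kappa\kappa_\theta D_i\theta_+-\Lambda^2D^j\chi D_iD_j\chi$ and (14), we obtain

$$
D_jS^j_i=-\frac{\kappa\kappa_\theta}{\mathcal T}D_i\theta_++\partial_n\theta_-D_i\chi=[\partial_n\theta\,D_i\theta].
$$

This constraint therefore holds after the bounce whenever it holds before.

The Hamiltonian constraint is $M^2({}^{(3)}\!R+K^2-K_{ij}K^{ij})=2\rho$, where $\rho=T_{\mu\nu}n^\mu n^\nu$. Subtracting its two sides and using (15) gives

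$$
-\{K_{ij}\}S^{ij}=[\rho]=\tfrac12\left[(\partial_n\theta)^2+(D\theta)^2\right]. \tag{16}
$$

This is the equation that locates the brane. Equations (14)–(16) are exact.

For a homogeneous solution they give

$$
\dot\theta_-=0,\qquad \dot\theta_+=-\kappa_\theta,\qquad [H]=\frac{\kappa}{2M^2},\qquad 3\kappa\{H\}=\tfrac12\kappa_\theta^2 .
$$

Hence

$$
H_-=-W(\theta_+),\qquad W\equiv\frac{\kappa}{4M^2}-\frac{\kappa_\theta^2}{6\kappa},\qquad
H_+=\frac{\kappa}{4M^2}+\frac{\kappa_\theta^2}{6\kappa}. \tag{17}
$$

The universe bounces whenever $W>0$. For constant $\kappa$ the bounce is symmetric, as was assumed in [8]. For (13) we have $W=(1-\frac23\lambda^2)\,\kappa/4M^2$.

The homogeneous value $\bar\theta$ of $\theta_+$ is an integration constant, analogous to a misalignment angle. We write $\bar\kappa=\kappa(\bar\theta)$, and a subscript $B$ refers to the background at the bounce.

As in [6, 8], we assume that the energy and momentum of $\varphi$ pass to radiation immediately after $\Sigma$. A mechanism for this was studied in [20].

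## IV. Curvature Fluctuations with a Born-Infeld S-Brane

We first work at linear order, for arbitrary $k\neq0$. Both $\dot\theta_-$ and $D_i\chi$ vanish in the background. The first equation of (14) therefore contains neither the metric fluctuations nor the displacement of the brane, and becomes Poisson's equation:

$$
-a_BL\,\nabla^2\chi=\Pi,\qquad L\equiv\frac{\Lambda^2}{\bar\kappa}=\frac{M^2}{2\bar\kappa}. \tag{18}
$$

The outgoing axion mode is then

$$
\delta\theta_{+,k}=u_k+\frac{\Pi_k}{a_BLk^2}. \tag{19}
$$

For constant tension $\Pi$ is continuous, so the transfer matrix has unit determinant and preserves the commutation relations.

Let $x_B=-k\tau_B$. By (7), the first term of (19) is smaller than the second by a factor of order $x_B^{1+2q}$. For $x_B\ll1$ we thus find

$$
\mathcal P_{\theta_+}=\frac{\Gamma(\mu)^2}{\pi^3}\,\frac{\bar\kappa^2}{M^4}\Big(\frac{x_B}{2}\Big)^{-2q}. \tag{20}
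$$

This establishes (2) for the axion, with no expansion in $q$.

Equation (20) also holds for constant tension, that is, for the unmodified action (10). In that case the axion can act as a curvaton [21] if it acquires a potential after the bounce. In the two-form language, (10) contains a mass term proportional to $\delta(t-t_B)$. The idea that such a term supplies the missing factor $1/k$ is due to [6], where it was applied to the metric. The two-form does have this mass term, while the graviton does not (see the Appendix).

Next we locate the brane. Write it as $t=t_B+\xi(\mathbf x)$ in longitudinal gauge. With the help of (8), the perturbation of its mean curvature is

$$
\delta K_-=-3(\dot\Phi+H\Phi)+3\dot H\xi-\frac{k^2}{a^2}\xi
=3\dot H\frac{\delta\varphi}{\dot\varphi}-\Big(3|\dot H|+\frac{k^2}{a^2}\Big)\xi . \tag{21}
$$

To linear order, (14)–(16) require

$$
\delta K_-=-3W_\theta\,\delta\theta_+-\frac{\kappa_\theta}{\kappa}\,\dot\theta_- . \tag{22}
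$$

The coefficient of $\xi$ in (21) never vanishes. Equations (19), (21) and (22) thus determine $\xi$ uniquely, and (14) and (15) then give all the outgoing data. The linear matching problem has exactly one solution for every $k\neq0$.

On large scales we can go beyond linear order. We expand in $x_B$ and keep all orders in $\chi$. According to (7), (8) and (19), the various terms scale relative to $\chi$ as follows:

- $\theta_-$ and $\mathcal R$ are of order $x_B^{1+2q}$.
- Each spatial derivative costs one power of $x_B$.
- $\partial_n\theta_-$ is of order $x_B^2$. So are the shear and the lapse perturbation of the slices of constant $\varphi$, which involve $\Phi$ only through $\nabla^2\Phi$.

At leading order, the brane is therefore a surface $t=T(\mathbf x)$ in the unperturbed contracting universe, with $\gamma_{ij}=a(T)^2\delta_{ij}$ and $K^-_{ij}=H(T)\gamma_{ij}$. Equations (15) and (16) reduce to (17) at each point. Since $a\propto|H|^{-p}$, we get

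$$
|H(T)|=W(\theta_+),\qquad a(T)=a_B\,(W/\bar W)^{-p}, \tag{23}
$$

where $\bar W=W(\bar\theta)$.

Both sides of the first equation of (14) are of order $x_B^2$, so both must be kept. The charge density on the brane is

$$
\sqrt\gamma\,\partial_n\theta_-=a^3\dot\theta+a\,\partial_iT\,\partial_i\theta .
$$

The second term is of relative order $x_B^{1+2q}$. The time dependence of the first term is equally small, because $\dot\Pi=a\nabla^2\theta$. The source is thus the frozen Gaussian field $\Pi(\mathbf x)$ of Section II. With $\mathcal T\simeq\kappa$ and $\partial_i\chi\simeq\partial_i\theta_+$, we obtain

$$
-\partial_i\left(\frac{\Lambda^2a(T)}{\kappa(\theta_+)}\,\partial_i\theta_+\right)=\Pi . \tag{24}
$$

By (23), the coefficient depends only on $\theta_+$, and so (24) can be integrated. Let $\chi_g$ be the Gaussian solution of (18) with zero mean. Then

$$
\int_{\bar\theta}^{\theta_+(\mathbf x)}\Big(\frac{\bar W}{W}\Big)^{p}\,\frac{\bar\kappa}{\kappa}\,d\theta=\chi_g(\mathbf x). \tag{25}
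$$

The two sides have the same Laplacian. On the torus they can differ only by a constant, which we have absorbed into $\bar\theta$.

It remains to follow the radiation. We use the result of [22]: for a separately conserved fluid with pressure $P(\rho)$, the quantity $\delta\ln a+\frac13\int d\rho/(\rho+P)$ is independent of time and of slicing. This holds nonlinearly, at leading order in gradients, with $a$ the local scale factor.

On $\Sigma$ the radiation density is $\rho_r=3M^2W^2$. The kinetic energy of the axion redshifts as $a^{-6}$, so the radiation soon dominates. The late-time curvature perturbation, defined by $g_{ij}=a^2e^{2\zeta}\delta_{ij}$ on slices of uniform density, is therefore

$$
\zeta=\ln\frac{a(T)}{a_B}+\frac14\ln\frac{\rho_r}{\bar\rho_r}=\Big(\frac12-p\Big)\ln\frac{W(\theta_+)}{\bar W}. \tag{26}
$$

Equations (25) and (26) give $\zeta$ in terms of a Gaussian field for any tension function.

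The linear equations provide a check. For $k\to0$, (21) and (22) give $\xi+\delta\varphi/\dot\varphi=-W_\theta\delta\theta_+/\dot H$. The local scale factor on $\Sigma$ is then perturbed by $H\xi-\Phi=-\mathcal R-p\,\delta\ln W$. The Bardeen potential has cancelled, and we recover (23) up to the negligible term $\mathcal R$.

We define the non-Gaussianity parameters by

$$
\zeta=\zeta_g+\tfrac35f_{NL}\zeta_g^2+\tfrac9{25}g_{NL}\zeta_g^3+\dots
$$

Let $\ell=\ln W$. Inverting (25) to second order gives $\delta\theta_+=\chi_g+\frac12(p\ell_\theta+\kappa_\theta/\kappa)\chi_g^2$. Inserting this into (26), we find

$$
\zeta_g=\Big(\frac12-p\Big)\ell_\theta\,\chi_g,\qquad
f_{NL}=\frac{5}{3(1-2p)}\left(p+\frac{\kappa_\theta}{\kappa\,\ell_\theta}+\frac{\ell_{\theta\theta}}{\ell_\theta^2}\right). \tag{27}
$$

Thus $\zeta$ has the index (2) whenever $\ell_\theta\neq0$, and its bispectrum has the local shape.

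For the tension (13), $W\propto\kappa$, and (25) becomes

$$
e^{-(1+p)\lambda\,\delta\theta_+/M}=1-(1+p)\lambda\,\chi_g/M .
$$

The complete large-scale solution is then

$$
\zeta=-c\,\ln\Big(1-\frac{\zeta_g}{c}\Big),\qquad c=\frac{1-2p}{2(1+p)}, \tag{28}
$$

valid for $\zeta_g<c$. Its power spectrum is

$$
\mathcal P_\zeta=\frac{(1-2p)^2\,\Gamma(\mu)^2}{4\pi^3}\,\frac{\lambda^2\bar\kappa^2}{M^6}\Big(\frac{x_B}{2}\Big)^{-2q}. \tag{29}
$$

Expanding (28) gives $f_{NL}=5/(6c)$ and $g_{NL}=25/(27c^2)$, so that $\lambda$, $\bar\kappa$ and $\Lambda$ all drop out. Since

$$
\frac{1+p}{1-2p}=\frac{1+2q}{1-q}=\frac{2(2-n_s)}{1+n_s},
$$

these are the relations (3).

For the tensor modes, note that the traceless part of $S^{ij}$ is quadratic in the fluctuations. By (15), $h_{ij}$ and $\dot h_{ij}$ are continuous at linear order. On super-Hubble scales the spectrum (9) therefore survives the bounce. Its tilt is $n_t=2+2q$, which is (4).

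We now compare with the data [23]. The value $n_s=0.965$ fixes $q=0.0175$ and gives

$$
f_{NL}\simeq1.76,\qquad g_{NL}\simeq4.1 . \tag{30}
$$

The Planck measurement is $f_{NL}=-0.9\pm5.1$. As an example, take $\lambda=1/2$ and Standard Model radiation. The amplitude $\mathcal P_\zeta=2.1\times10^{-9}$ at $k=0.05\,\mathrm{Mpc}^{-1}$ is then obtained for $\bar\kappa\simeq2\times10^{-4}M^3$. This corresponds to an energy scale of $2\times10^{16}$ GeV at the bounce and to $x_B\simeq6\times10^{-27}$, so corrections to the gradient expansion are negligible.

Finally, an inverse Laplacian could be dangerous. A small mass for $\chi$ would remove it, and white noise in its source would give $\mathcal P\propto k^{-1}$. The shift symmetry of $\theta_-$ excludes both.

To see this, choose a foliation of the contracting region that ends on $\Sigma$. In any metric the axion equation is a conservation law. The exact charge density on $\Sigma$ therefore differs from the free one by a spatial divergence. Any shift-symmetric brane term also contributes a divergence to the first equation of (14). All corrections thus modify (24) only through

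$$
\Pi\to\Pi+\partial_iY^i \tag{31}
$$

for some $Y^i$. A mass term does not have this form. If short-wavelength modes produce white noise in $Y^i$, it contributes $|\delta\chi_k|^2\propto k^{-2}$, that is $\mathcal P\propto k$, which vanishes in the infrared.

We have not computed $Y^i$, but we can estimate the size of the short-wavelength effects. Let $\Omega$ be the inverse thickness of the brane, which cuts off the physical momenta. For $x_B\gg1$, (6) and (18) give $\mathcal P_\chi=(2\pi L)^{-2}$. The expansion parameter of the square root in (12) is then

$$
\frac{\Lambda^2\langle(D\chi)^2\rangle}{\bar\kappa^2}\simeq\frac{\Omega^2}{4\pi^2M^2}. \tag{32}
$$

The fraction of the energy that goes into axion quanta is likewise of order $\Omega^2/M^2$. Both effects are small if $\Omega$ is near the bounce scale of $10^{-2}M$ found above.

## V. Conclusions and Discussion

We have shown that an S-brane with a Born-Infeld action converts the vacuum fluctuations of the Ekpyrotic phase into a nearly scale-invariant, red spectrum. The tilt $n_s=1-2q$ is the one announced in [8]. Here it follows from a covariant action, with both Einstein constraints satisfied and with the position of the brane solved for.

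The mechanism needs neither the instability of [11] nor the matched exponents of [12]. The infrared pole that was postulated in [10] appears as the propagator of a worldvolume field, and a symmetry keeps that field massless. With a modulated tension, the nonlinear curvature perturbation is given by (25) and (26). For an exponential tension it obeys (3), which can be tested by a measurement of $f_{NL}$ with an error below unity.

These results rest on several assumptions.

- As in [6, 8], the brane is an effective description, and we have not derived it from a string compactification. The dependence of the tension on $\theta_+$ is a model choice. The tilt does not depend on that choice, but the relations (3) do, and (27) gives $f_{NL}$ in general.
- The axion must be massless, decoupled from $\varphi$ and in its vacuum state before the bounce. The brane would also amplify any pre-existing inhomogeneity of its charge.
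- Prompt reheating enters through the coefficient in (26). It affects the amplitude and the non-Gaussianity, but not the tilt.
- Equation (14) is elliptic, so the response along the brane is instantaneous. This is how the locality hypothesis of [9, 10] is avoided. The zero-shear prescription is nonlocal in the same sense, and we have not shown that a brane of finite thickness retains this property.

The scenario does not give the observable gravitational waves predicted in [8]. A detection of a nearly scale-invariant primordial tensor spectrum would rule it out. The main open problem is to derive the action (12), including the axion dependence of the tension, from a resolved S-brane solution.

## Appendix

Here we consider the brane of [6, 8], with constant tension and no axion. Then $S^{ij}=-\kappa\gamma^{ij}$, and (15) and (16) become

$$
[K_{ij}]=\frac{\kappa}{2M^2}\gamma_{ij},\qquad [\rho]=\kappa\{K\}. \tag{A1}
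$$

Matter does not couple to this brane, so its energy is conserved across $\Sigma$ and $[\rho]=0$. This remains true if the matter changes from a scalar field to radiation. It follows that

$$
K_\pm=\pm\frac{3\kappa}{4M^2} \tag{A2}
$$

at every point. The brane is a surface of constant mean curvature, to all orders in the fluctuations.

At linear order, the shear of $\Sigma$ is the traceless part of $\partial_i\partial_j\xi$. Zero shear thus means $\xi_k=0$ for $k\neq0$. By (21) and (A2), this requires $\delta\varphi=0$, or equivalently $\Phi=\mathcal R$. For the vacuum modes, however, $|\Phi/\mathcal R|$ grows as $x_B^{-1-2q}$ on large scales. Imposing $\xi=0$ anyway creates an energy density $[\delta\rho]=3\kappa\dot H\,\delta\varphi/\dot\varphi$ on the brane, and no term in the action supplies it.

The actual solution of $\delta K_-=0$ is

$$
\xi=-\frac{3a^2|\dot H|}{k^2+3a^2|\dot H|}\,\frac{\delta\varphi}{\dot\varphi}. \tag{A3}
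$$

We can write $\mathcal R=(\Phi-H\xi)+H(\xi+\delta\varphi/\dot\varphi)$. The two brackets describe the intrinsic curvature of $\Sigma$ and the value of $\varphi$ on it, so both are continuous. Using $[H]=-2H_-$, we obtain, just after the brane and for all $k$,

$$
\mathcal R_+=\mathcal R_--\frac{2k^2}{k^2+3a^2|\dot H|}\,(\mathcal R_--\Phi_-). \tag{A4}
$$

The Bardeen potential enters on large scales only through $k^2\Phi$, and the spectral index remains $3+2q$. The displacement of the brane behaves as a massive worldvolume field, in contrast to the massless field in (19).

For gravitational waves, (A1) makes $h$ and $h'$ continuous. The variable $\tilde h=ah$ then obeys $[\tilde h']=[\mathcal H]\tilde h$, where $\mathcal H=aH$. This kick is simply the delta function contained in $a''/a$.

In the radiation phase, let $\Delta\tau=\tau-\tau_B$. Neglecting the small incoming $h'$, we have

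$$
\tilde h\simeq\tilde h_B\Big(\cos k\Delta\tau+\frac{\mathcal H_+}{k}\sin k\Delta\tau\Big),\qquad a=a_B(1+\mathcal H_+\Delta\tau). \tag{A5}
$$

A factor $1/k$ does appear, as found in [6]. But for $k\Delta\tau\ll1$, (A5) gives $h=\tilde h/a\simeq h_B$. The factor only records the growth of $a$ until the mode re-enters the Hubble radius, and the primordial spectrum is still (9).
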